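# Monochromatic Triangles in Random Graphs: An Explicit Threshold Bound and the Parisi Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu(G)$ be the least number of monochromatic triangles in a red–blue coloring of the edges of $G$. Friedgut, Rödl, Ruciński and Tetali proved that $\mu(G(n,p))$ becomes positive at a sharp threshold $\widehat c(n)/\sqrt n$. They asked for the value of the constant, which they placed between $1/e$ and $10^4$. We prove that $\limsup\widehat c(n)<2.517$, which we expect to be within one per cent of the truth. We also determine the Ramsey multiplicity of triangles at this scale to second order: with high probability
$$\mu\big(G(n,c/\sqrt n)\big)=\Big(\frac{c^3}{24}-\frac{P^*c^2}{4\sqrt2}+O(c^{5/3})\Big)n^{3/2},$$
where $P^*=0.763\ldots$ is the ground state energy of the Sherrington–Kirkpatrick model. The main tool is an interpolation method for the triangles of a random graph, where both the independence and the convexity that such methods normally need are missing.

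## 1 Introduction

### 1.1 Overview

A graph $G$ is Ramsey for the triangle when $\mu(G)>0$. By the theorem of Friedgut, Rödl, Ruciński and Tetali [FRRT], $G(n,p)$ acquires this property at a sharp threshold $\widehat c(n)/\sqrt n$ with $\widehat c(n)=\Theta(1)$. Their method gives no information on where the transition occurs, and their paper ends by asking for the constant. In this paper we obtain explicit constants. Put
$$c_1=\left(\frac{3\big(\log\frac74-\frac17\log4\big)}{\log\frac{343}{289}}\right)^{1/2}=2.5163\ldots$$

**Theorem 1.1.** *Let $G=G(n,c/\sqrt n)$ with $c$ fixed.*

*(a) If $c>c_1$, there is $\varepsilon>0$ such that a.a.s. $\mu(G)\ge\varepsilon n^{3/2}$. In particular $\limsup\widehat c(n)\le c_1$.*

*(b) If $c\le3/\sqrt2=2.1213\ldots$, then $\mu(G)/n^{3/2}\to0$ in probability.*

In $K_n$ about a quarter of the triangles must be monochromatic, by Goodman's theorem [Go]. Our second result gives the exact leading correction to this fraction in a sparse random graph.

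**Theorem 1.2.** *There is an absolute constant $C$ such that for every fixed $c\ge1$, a.a.s.*
$$\left|\frac{\mu(G(n,c/\sqrt n))}{n^{3/2}}-\frac{c^3}{24}+\frac{P^*c^2}{4\sqrt2}\right|\le Cc^{5/3}.$$

Consider the property that every coloring makes more than a $\gamma$-fraction of the triangles monochromatic. By Theorem 1.2, as $\gamma\uparrow1/4$ its threshold is
$$p=(1+o(1))\,\frac{3P^*}{2\sqrt2\,(1/4-\gamma)}\cdot\frac1{\sqrt n}.$$

These results fall short of a full answer to the question in [FRRT]. We do not prove that $\widehat c(n)$ converges. Also, Theorem 1.1(b) allows $o(n^{3/2})$ monochromatic triangles, so it is not a lower bound on $\widehat c(n)$.

### 1.2 Ramsey Properties of Random Graphs

Frankl and Rödl [FR] first applied Goodman's identity to a random graph. The order $n^{-1/2}$ of the threshold is due to Łuczak, Ruciński and Voigt [LRV] for two colors, and Rödl and Ruciński [RR] treated all graphs and all numbers of colors. Sharpness was extended from the triangle to larger classes in [SS] and [FKSS]. The problem of the constant is repeated in [FKSS] and in Conlon's survey [Co, Problem 2.4]. Lee, Lee and Seo [LLS] proved that the property with a $\gamma$-fraction has a sharp threshold, again without locating it.

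The triangles of $G(n,c/\sqrt n)$ form a 3-uniform hypergraph on the edge set, with about $c^2/3$ hyperedges per vertex. Locally it looks like a random hypergraph. Non-rigorous calculations [CNRZ] put the 2-colorability threshold of random 3-uniform hypergraphs near $2.1$ hyperedges per vertex. Our bound is $c_1^2/3=2.1107\ldots$, which is why we expect it to be nearly optimal. For comparison, the first moment bound for random hypergraphs is $2.409\ldots$, and the bounds of [ACIM] for the closely related NAE-3-SAT are $1.514$ and $2.215$.

The constant $P^*$ entered random graph theory through the work of Dembo, Montanari and Sen [DMS] on maximum cuts. Dandi, Gamarnik and Zhu [DGZ] studied monochromatic subgraphs under vertex colorings, where the copies behave like independent hyperedges. For edge colorings this is no longer so.

### 1.3 Interpolation

The interpolation method of Guerra [Gu], Franz and Leone [FL], and Panchenko and Talagrand [PT] adds independent constraints one at a time and uses a convexity inequality to bound the cost of each. For $k$-SAT it gives the exact threshold as an upper bound [AV].

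In our problem the constraints are not independent, since the triangles are determined by the edges. Convexity fails as well. A set of edges can have positive density and contain no triangle, and a coloring can exploit any partition of the $n$ vertices at negligible cost in entropy.

We deal with dependence by a counting lemma in $G(n,p)$. We deal with non-convexity by maximizing over external fields. This device goes back to Mourrat [Mo], and non-convex Gaussian models have recently been solved in [CIM, BM]. Our fields range over step functions on pairs of vertices, with no partition fixed in advance.

### 1.4 Outline of the Paper

- Section 2 deduces both theorems from four propositions.
- Section 3 sets up the interpolation.
- Sections 4 and 5 prove the two parts of Theorem 1.1.
- Section 6 proves Theorem 1.2.
- Section 7 proves the facts about random graphs used earlier.
- Section 8 contains open questions and a glossary.

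**Notation.** Throughout, $p=c/\sqrt n$, $G=G(n,p)$, $E=E(G)$, $d=c^2$ and $N=n^2p/2$. So $G$ has about $N$ edges and $dN/3$ triangles. A coloring is a map $\sigma:E\to\{\pm1\}$. For a triangle $T$ with edges $e,f,g$ let
$$\chi_T(\sigma)=\sigma_e\sigma_f+\sigma_f\sigma_g+\sigma_g\sigma_e.$$
This is $3$ if $T$ is monochromatic and $-1$ otherwise, so $\chi_T^2=3+2\chi_T$.

A *kernel* is a symmetric real function on $[n]^2$, and $\int$ denotes its average. A *step kernel* is constant on the cells of a partition of $[n]$. We write
$$(U\circ V)(x,z)=\frac1n\sum_yU(x,y)V(y,z),\qquad\Delta(U,V,W)=\int(U\circ V)W,$$
$$\|U\|_\square=\max_{a,b\in\{\pm1\}^n}\frac1{n^2}\sum_{x,y}U(x,y)a_xb_y.$$
If $|V|,|W|\le1$ then $|\Delta(U,V,W)|\le\|U\|_\square$. Inside a cut norm, a function $f$ on $E$ stands for the kernel $f1_E/p$. Finally,
$$R_x(f)=\frac1{np}\sum_{y\sim x}f(xy),\qquad R(f)=\frac1n\sum_xR_x(f),\qquad q(f)=\frac1n\sum_xR_x(f)^2\ \ge R(f)^2.$$

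A.a.s. $G$ has the expected numbers of edges and triangles, all degrees are $(1+o(1))np$, and $\|1_E/p-1\|_\square=o(1)$; see [JLR]. The quantities of order $N$ that we average have second moment $O(N^2)$, so we ignore events of probability $o(1)$.

## 2 Outline of the Proof

### 2.1 Main steps

Let $M(G)=\max_\sigma\big(-\sum_T\chi_T(\sigma)\big)$. Then $4\mu(G)$ is the number of triangles minus $M(G)$. Let $\mathcal P(\beta)$ be the limiting free energy of the Sherrington–Kirkpatrick model (see Section 6.1). It satisfies $\beta P^*\le\mathcal P(\beta)\le\beta P^*+\log2$.

**Proposition 2.1.** *If $c>c_1$ then $\liminf\mathbb E\mu(G)/N>0$.*

**Proposition 2.2.** *If $c\le3/\sqrt2$ then $\mathbb E\mu(G)=o(N)$.*

In the next two statements $1\le\beta\le c$, $b=\beta/\sqrt{2d}$, and the implied constants are absolute.

**Proposition 2.3.** $\limsup b\,\mathbb EM(G)/N\le\mathcal P(\beta)+O(\beta^3/c)$.

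**Proposition 2.4.** $\liminf b\,\mathbb EM(G)/N\ge\mathcal P(\beta)-\log2-O(\beta^3/c)$.

*Proof of Theorems 1.1 and 1.2.* Adding an edge changes $\mu$ by at most the number of triangles through it. So the Efron–Stein inequality gives $\operatorname{Var}\mu(G)=O(N)$, and Theorem 1.1 follows from the first two propositions. The last two, with $\beta=c^{1/3}$, give $\mathbb EM(G)=(P^*+O(c^{-1/3}))\sqrt2\,cN$ for large $n$. Since $N=cn^{3/2}/2$, this is Theorem 1.2. ∎

### 2.2 Overview of the Proof Strategy

Each proof switches the triangles on one at a time and follows the logarithm of a partition function. The next triangle behaves like a random triple in a dense model of the current coloring (Lemma 3.3).

As an illustration, let us see where $c_1$ comes from. Pin some edges at random. Call an edge *frozen* if it has the same color in all triangle-free colorings that respect the pins. Suppose the pins are tuned so that a fraction $\rho$ of the edges is frozen between any two large vertex sets. By Goodman's identity, a new triangle is then frozen and monochromatic with probability at least $\rho^3/4$. After $dN/3$ triangles we have lost a factor $(1-\rho^3/4)^{dN/3}$. Tuning the pins has a price, and for $\rho=6/7$ the loss exceeds the price exactly when $c>c_1$.

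## 3 Switching On the Triangles

### 3.1 Time stamps

Give each triple of vertices an independent uniform stamp in $[0,1]$. A triangle of $G$ is *active* at time $t$ if its stamp is at most $t$. Let $\mathcal A_t$ be the set of active triangles.

Write $\mathbb E^\triangle$ for expectation with an additional uniformly random triple $(x,y,z)$ of distinct vertices, conditioned on $xyz$ being an inactive triangle. For a function $F$ of the graph and the active set, Russo's formula gives
$$\frac{\mathrm d}{\mathrm dt}\mathbb EF(\mathcal A_t)=\Big(\frac d3+o(1)\Big)N\;\mathbb E^\triangle\big[F(\mathcal A_t+xyz)-F(\mathcal A_t)\big].\tag{1}$$
We estimate derivatives for each fixed $t\in(0,1)$ and integrate by dominated convergence.

### 3.2 Dense models

We need an approximation of a function on $E$ by a step kernel that is insensitive to changing one edge. We use the exponential mechanism of [MT]. Fix an integer $K$ and an interval $I$, either $[-1,1]$ or $[0,1]$. The *model* $\widehat f$ of $f:E\to\mathbb R$ is a random step kernel $U$ with at most $K$ classes and values in $I\cap\mathbb Z/K$. It is chosen with probability proportional to $\exp(-n^{5/4}\|f-U\|_\square)$.

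**Lemma 3.1.** *For all $B,\eta>0$ there is $K$ such that a.a.s. the following hold for every $f$ with $|f|\le B$.*

*(a) Changing one value of $f$ within $[-B,B]$, or deleting one edge, multiplies the probability of each model by $1+o(1)$.*

*(b) Suppose that $I=[-1,1]$ and $|f|\le1$. Alternatively, suppose that $I=[0,1]$, $f\le1$, and the sum of $f$ over the edges between any two vertex sets is at least $-o(N)$. Then $\|f-\widehat f\|_\square\le\eta$ with probability $1-o(1)$.*

*Proof.* One edge changes the cut norm by $O(1/N)$, which gives (a). For (b), apply the sparse regularity lemma [Ko] to a discretization of $f$. It gives a bounded equipartition whose cell averages approximate $f$ within $\eta/4$. These averages lie in $I$ up to $o(1)$, so some candidate is within $\eta/2$. There are only $e^{O(n)}$ candidates, so the chosen one is within $\eta/2+o(1)$. ∎

We write $A\approx B$ if $A-B\to0$ when first $n\to\infty$ and then $\eta\to0$.

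### 3.3 Steering

Fix $\delta\in(0,1)$ and an integer $J$. A *parameter* $\theta$ consists of:

- a level $j\le J$;
- a partition of $[n]$ into at most $4^j$ classes;
- one or two step kernels on that partition, with values in $[-j,j]\cap\mathbb Z/n$.

Each kernel is declared either *free* or *nonnegative*. There are $e^{O(n)}$ parameters. The zero parameter of level $0$ is denoted by $0$.

Suppose that states $\omega$ have weights
$$w_\theta(\omega)=w(\omega)\exp\sum_{e\in E}\varphi_e(\theta(e),\omega).$$
Put $\zeta=n^{-1/4}$ and
$$F(\theta)=\log\sum_\omega w_\theta(\omega)-\delta^2Nj,\qquad\Psi=\frac1\zeta\,\mathbb E\log\sum_\theta e^{\zeta F(\theta)}.$$
Then $\Psi=\mathbb E\max_\theta F(\theta)+o(N)$. The bracket $\langle\cdot\rangle$ denotes the following average. First draw $\theta$ with probability proportional to $e^{\zeta F(\theta)}$. Then draw independent states (*replicas*) with probability proportional to $w_\theta$. Then draw any models that occur. The bracket $\langle\cdot\rangle_\theta$ keeps $\theta$ fixed.

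If every $F(\theta)$ changes by a bounded amount, the expression defining $\Psi$ changes by the $\theta$-average of these amounts plus $O(\zeta)$. In the same way, the dependence of the law of $\theta$ on a Gaussian variable contributes only $O(\zeta)$ to an integration by parts.

**Lemma 3.2.** *Suppose that the second derivatives of the $\varphi_e$ in the values of the kernels are bounded by $C$. Suppose also that a.a.s.*
$$\sum_e\sup_{a,\omega}\big(\varphi_e(a,\omega)-\varphi_e(0,\omega)\big)\le CN,\qquad\sum_e\sup_{|a|\le J,\,\omega}|\nabla\varphi_e|=O(N).$$
*Take $J=\lceil(C+2)/\delta^2\rceil$, and let $\varphi_e'$ be the derivative with respect to one of the kernels. Then with probability $1-o(1)$*
$$\sum_eu(e)\,\varphi_e'(\theta(e),\omega)\le(C+4)\delta N$$
*for all step kernels $u$ on the partition of $\theta$ refined by any two sets, such that $|u|\le1$, and $u\ge0$ if that kernel is nonnegative.*

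*Proof.* With probability $1-o(1)$ we have $F(\theta)\ge\max F-\delta^2N$. This forces $j<J$. So if $\delta u$ has values in $\mathbb Z/n$, then $\theta+\delta u$ is a parameter of level $j+1$. By Taylor's formula and $|E|\le2N$,
$$\delta^2N\ge F(\theta+\delta u)-F(\theta)\ge\log\Big\langle\exp\Big(\delta\sum_eu(e)\varphi_e'\Big)\Big\rangle_\theta-(C+1)\delta^2N.$$
By Markov's inequality the sum exceeds $(C+3)\delta N$ with probability at most $e^{-\delta^2N}$. Take a union bound over the $e^{O(n)}$ such $u$. Rounding a general $u$ costs $o(N)$. ∎

### 3.4 The transfer lemma

Define two Gaussian processes, using independent standard Gaussian coefficients, and a penalty:
$$X(\sigma)=\frac1{\sqrt{2N}}\sum_{e,f\in E}g_{ef}\sigma_e\sigma_f,\qquad Y(\sigma)=\frac1{2\sqrt{np}}\sum_x\sum_{y,z\sim x}g_{xyz}\sigma_{xy}\sigma_{xz},$$
$$\operatorname{Pen}(\sigma)=\log\sum_{a,b\in\{\pm1\}^n}\exp\Big(\frac\Lambda2\sum_x\sum_{y\sim x}\sigma_{xy}a_xb_y\Big).$$
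The covariances of $X$ and $Y$ are $\frac N2R(\sigma\tau)^2$ and $\frac N2q(\sigma\tau)$. The penalty equals $\Lambda N\|\sigma\|_\square+O(n)$, and its mean over uniformly random colorings is $o(N)$.

A *system* has as its states colorings, or pairs $(\sigma,\tau)$ of colorings. Its log-weight is a fixed linear combination of terms of the following kinds:
$$\sum_{T\in\mathcal A_t}\chi_T(\sigma),\quad X(\sigma),\quad Y(\sigma),\quad\operatorname{Pen}(\sigma),\quad Nq(\sigma\tau),\quad\sum_e\varphi(\theta(e),g_e,\sigma_e).$$
Here the $g_e$ are independent standard Gaussians, and the last term, if present, is the one in (9) below. Without it there is no parameter.

**Lemma 3.3.** *Fix a system and $t<1$. Let each of $f_1,f_2,f_3$ be a product, possibly empty, of colorings occurring in two replicas. Then*
$$\mathbb E^\triangle\langle f_1(xy)f_2(yz)f_3(zx)\rangle\approx\mathbb E\langle\Delta(\widehat f_1,\widehat f_2,\widehat f_3)\rangle.$$

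The proof is in Section 7. Write $\chi=\chi_{xyz}$. Since $\int\widehat f\circ\widehat f$ is within $O(\eta)$ of $q(f)$, expanding the products gives
$$\mathbb E^\triangle\langle\chi(\sigma)\rangle\approx3\,\mathbb E\langle q(\sigma)\rangle,\tag{2}$$
$$\mathbb E^\triangle\langle\chi(\sigma)\chi(\tau)\rangle\approx3\,\mathbb E\langle q(\sigma\tau)\rangle+6\,\mathbb E\langle\Delta(\widehat\sigma,\widehat\tau,\widehat{\sigma\tau})\rangle.\tag{3}$$

Suppose that a system without a parameter contains the term $-\operatorname{Pen}(\sigma)$ for each of its colorings. Its log-partition function is at most $O(N)-\langle\operatorname{Pen}\rangle$. By Jensen's inequality for uniform colorings it is also at least $-O(N)$ in expectation. Hence
$$\mathbb E\langle\|\sigma\|_\square\rangle=O(1/\Lambda)+o(1).\tag{4}$$
In that case the right side of (2) and the last term of (3) are $O(1/\Lambda)$, up to $\approx$. The constants here do not depend on $\Lambda$.

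## 4 Pins (Proof of Proposition 2.1)

### 4.1 The weights

Let $\rho=6/7$, $\phi=1/7$ and
$$\psi=\max_{a\ge0}\big(\log(2-e^{-a})-\phi a\big)=\log\tfrac74-\tfrac17\log4.$$
Since $1-\rho^3/4=289/343$, the assumption $c>c_1$ says that
$$\psi+\frac d3\log(1-\rho^3/4)<0.\tag{5}$$

Fix $m\in(0,1)$ and $\beta,\kappa>0$. A *pinning* is a map $\gamma:E\to\{+,-,0\}$. For a set $B$ of colorings, let $Z(\gamma;B)$ be the sum of $e^{-\beta s}$ over the colorings in $B$ that agree with $\gamma$ where $\gamma\ne0$. Here $s$ is the number of monochromatic active triangles. Write $Z(\gamma)$ when $B$ is the set of all colorings, and put $\pi(B)=Z(\gamma;B)/Z(\gamma)$.

We use Section 3.3 with pinnings as states and one nonnegative kernel. Put $a_e=\kappa+\theta(e)$. The weight of $\gamma$ is
$$Z(\gamma)^m\prod_ew(a_e,\gamma_e),\qquad w(a,0)=e^{-(1+\phi)a},\quad w(a,\pm)=(1-e^{-a})e^{-\phi a}.$$
The power $m$ is the one-step replica symmetry breaking parameter of [FL, PT]. Weighted partial assignments appear in a related role in [MMW].

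At time $0$ we sum over all pinnings, and at time $1$ we keep only the empty pinning with $\theta=0$. This gives
$$\Psi(0)\le(\psi+m\log2)N+o(N),\qquad\Psi(1)\ge-2\kappa N-m\beta\,\mathbb E\mu(G)-o(N).\tag{6}$$

Let $k(B)=1-\pi(B^c)^m$. For small $m$, this is a smoothed indicator that the event $B$ is forced. Let $B_e^\pm=\{\sigma_e=\pm\}$ and $B^\pm=B^\pm_{xy}\cap B^\pm_{yz}\cap B^\pm_{zx}$.

Activating $xyz$ multiplies $Z(\gamma)^m$ by at most $1-k(B^+\cup B^-)+e^{-\beta m}$. Since $k$ is a convex function of $\pi(B)$ that vanishes at $0$, we have $k(B^+\cup B^-)\ge k(B^+)+k(B^-)$. By (1) and Jensen's inequality,
$$\frac{\Psi'(t)}N\le\frac d3\log\Big(1-\mathbb E^\triangle\langle k(B^+)+k(B^-)\rangle+e^{-\beta m}\Big)+o(1).\tag{7}$$

### 4.2 Frozen edges

Define
$$W^\pm(e)=1-\frac{1[\gamma_e=\mp]}{1-e^{-a_e}}.$$
This quantity depends on a single pin. The next lemma shows that it can nevertheless stand in for the event that $e$ is frozen.

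**Lemma 4.1.** *Condition on $\theta$ and on the pinning outside $e$, and let $\langle\cdot\rangle_e$ average over $\gamma_e$. For every set $B$ of colorings,*
$$\langle k(B_e^\pm\cap B)\rangle_e\ge\langle W^\pm(e)\,k(B)\rangle_e.$$
*Moreover $\langle W^\pm(e)\rangle_e\ge0$.*

*Proof.* Take the sign $+$, and let $A=B_e^-$. For every set $D$ of colorings,
$$\langle\pi(A\cap D)^m\rangle_e=\langle(1-W^+(e))\,\pi(D)^m\rangle_e.\tag{8}$$
To see this, let $\gamma^0$ be the pinning with $e$ unpinned. On the left, the values $\gamma_e=0$ and $\gamma_e=-$ contribute $Z(\gamma^0;A\cap D)^m$ with weights proportional to $e^{-a_e}$ and $1-e^{-a_e}$, and $\gamma_e=+$ contributes nothing. On the right, only $\gamma_e=-$ contributes, with weight $1$.

Since $u\mapsto u^m$ is concave,
$$\pi(A\cup B^c)^m\le\pi(A)^m+\pi(B^c)^m-\pi(A\cap B^c)^m.$$
Apply (8) to the first and third terms on the right, and subtract from $1$. This is the first claim. Taking $D$ to be all colorings in (8) gives $\langle W^+(e)\rangle_e=1-\langle\pi(A)^m\rangle_e\ge0$. ∎

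Expose the pins one at a time and apply Azuma's inequality with the second claim. With probability $1-o(1)$, the sums of $W^\pm$ between any two vertex sets are at least $-n^{11/8}$. So Lemma 3.1(b) applies, and we obtain $[0,1]$-valued models $\widehat W^\pm$.

**Lemma 4.2.** *Let $W$ be $W^+$ or $W^-$. Let $\Xi$ be a product of some of the factors $\widehat W(y,z)$, $\widehat W(z,x)$ and $k(B)$, where $B$ is determined by the colors of $yz$ and $zx$. Then*
$$\mathbb E^\triangle\langle(W-\widehat W)(xy)\,\Xi\rangle\approx0.$$
*Also $\mathbb E^\triangle\langle\widehat W(x,y)\widehat W(y,z)\widehat W(z,x)\rangle\approx\mathbb E\langle\Delta(\widehat W,\widehat W,\widehat W)\rangle$.*

This is the analog of Lemma 3.3 for pinnings, and it too is proved in Section 7.

We now apply Lemmas 4.1 and 4.2 alternately, once for each edge of the triangle. Factors $\widehat W$ may be carried through Lemma 4.1. They are nonnegative, and by Lemma 3.1(a) their law changes by a factor $1+o(1)$ when one pin changes. Up to $\approx$,
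$$\begin{aligned}\mathbb E^\triangle\langle k(B^+)\rangle&\ge\mathbb E^\triangle\langle\widehat W^+(x,y)\,k(B^+_{yz}\cap B^+_{zx})\rangle\\&\ge\mathbb E^\triangle\langle\widehat W^+(x,y)\widehat W^+(y,z)\,k(B^+_{zx})\rangle\ \ge\ \mathbb E\langle\Delta(\widehat W^+,\widehat W^+,\widehat W^+)\rangle.\end{aligned}$$
The same holds for the other color.

### 4.3 Goodman's identity

**Lemma 4.3.** *For every $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. If $U^+,U^-$ are $[0,1]$-valued kernels and $\int1_{A\times B}(U^++U^--\rho)\ge-\varepsilon'$ for all $A,B\subseteq[n]$, then*
$$\Delta(U^+,U^+,U^+)+\Delta(U^-,U^-,U^-)\ge\rho^3/4-\varepsilon.$$

*Proof.* By weak regularity we may replace both kernels by their averages over an equipartition of size bounded in terms of $\varepsilon$. If $\varepsilon'$ is small, a small further change makes $U^++U^-\ge\rho$ everywhere. Decreasing the kernels only decreases the left side, so assume $U^\pm=(\rho\pm V)/2$. The left side is then $\frac14\big(\rho^3+3\rho\int V\circ V\big)$, and $\int V\circ V\ge0$. ∎

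The weights satisfy the hypotheses of Lemma 3.2 with a constant depending on $\kappa$. Moreover,
$$\partial_a\log w(a_e,\gamma_e)=\rho-W^+(e)-W^-(e).$$
Take for $u$ the symmetrization of $1_{A\times B}$. We see that with probability $1-o(1)$ the pair $\widehat W^\pm$ satisfies the hypothesis of Lemma 4.3, provided $\delta$ and $\eta$ are small enough.

By (6) and (7), and then letting $\delta\to0$,
$$\liminf\frac{m\beta\,\mathbb E\mu(G)}N\ge-\psi-m\log2-2\kappa-\frac d3\log\Big(1-\frac{\rho^3}4+e^{-\beta m}\Big).$$
By (5), the right side is positive if $m$ and $\kappa$ are small and $\beta$ is then large. ∎

## 5 Pairs of Colorings (Proof of Proposition 2.2)

We use the quadratic coupling of Guerra and Toninelli [GT]. Fix $s\in(0,1/3)$. Then $2ds^2<1$, so we may choose $a_0\in(2ds^2,1)$. Put $a(t)=a_0-2ds^2t>0$ and
$$w(\sigma)=2^{-|E|}e^{-\operatorname{Pen}(\sigma)}\prod_{T\in\mathcal A_t}(1-s\chi_T(\sigma)),$$
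$$f(t)=\frac1N\mathbb E\log\sum_\sigma w(\sigma),\qquad h(t)=\frac1N\mathbb E\log\sum_{\sigma,\tau}w(\sigma)w(\tau)e^{a(t)Nq(\sigma\tau)/2}.$$
Both are systems, since $\chi_T$ takes only two values. In this section $\varepsilon$ stands for terms that are $O(1/\Lambda)+o(1)$.

Jensen's inequality gives $f(0)\ge-o(1)$. To bound $h(0)$, drop the penalty and linearize the squares in $q$ with independent Gaussians $g_x$. Using $\cosh u\le e^{u^2/2}$, the sum defining $h(0)$ is at most
$$\mathbb E_g\exp\sum_{xy\in E}\frac{a_0(g_x+g_y)^2}{4np}\le\mathbb E_g\exp\sum_x\frac{a_0\deg(x)\,g_x^2}{2np}=e^{O(n)}.$$
So $h(0)\le o(1)$. In the system of pairs, (1)–(4) and $\log u\le u-1$ give
$$h'(t)\le\Big(ds^2+\frac{a'(t)}2\Big)\mathbb E\langle q(\sigma\tau)\rangle+\varepsilon=\varepsilon.$$
Therefore $h(t)\le\varepsilon$.

Now work in the system of single colorings. Jensen's inequality gives
$$2f(t)+\frac{a(t)}2\,\mathbb E\langle q(\sigma\tau)\rangle\le h(t)\le\varepsilon.$$
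We have $\log(1-u)\ge-u-Cu^2$ for $u\le3s$. So (1)–(4) give
$$f'(t)\ge-C'\,\mathbb E\langle q(\sigma\tau)\rangle-\varepsilon\ge C''f(t)-\varepsilon,$$
with constants independent of $\Lambda$. Grönwall's inequality yields $f(1)\ge-\varepsilon$.

On the other hand,
$$Nf(1)\le\frac{dN}3\log\frac43+\mathbb E\mu(G)\log(1-3s)+o(N).$$
Let $n\to\infty$, then $\Lambda\to\infty$, then $s\to1/3$. ∎

## 6 The Parisi Constant

### 6.1 The Sherrington–Kirkpatrick model

For a probability measure $\nu$ on $[0,1]$, let $\Phi_\nu(s,x)$ solve
$$\partial_s\Phi+\frac{\beta^2}2\big(\Phi''+\nu[0,s](\Phi')^2\big)=0,\qquad\Phi(1,x)=\log2\cosh x,$$
where primes denote derivatives in $x$. Parisi's formula [Ta] states that
$$\mathcal P(\beta)=\min_\nu\Big[\Phi_\nu(0,0)-\frac{\beta^2}4\Big(1-\int r^2\,\mathrm d\nu(r)\Big)\Big].$$

We use two further results.

- Guerra's bound [Gu] allows fields depending on the site. With $N$ spins it says that, for every $\nu$,
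$$\mathbb E\log\sum_\sigma e^{\beta X(\sigma)+\sum_ev_e\sigma_e}\le\sum_e\Phi_\nu(0,v_e)-\frac{N\beta^2}4\Big(1-\int r^2\,\mathrm d\nu\Big).$$
- Auffinger and Chen [AC] proved that $0$ lies in the support of the minimizing $\nu$. Their stability inequality, evaluated at this point, reads $\beta^2\Phi_\nu''(0,0)^2\le1$.

**Lemma 6.1.** *Uniformly in $v\in\mathbb R^E$,*
$$\mathbb E_X\log\sum_\sigma e^{\beta X(\sigma)+\beta\sum_ev_e\sigma_e}\le N\mathcal P(\beta)+\frac\beta2\sum_ev_e^2+o(N).$$

*Proof.* The function $w=\Phi_\nu'''$ is odd, bounded, and nonpositive for $s=1$, $x>0$. It solves the linear equation
$$\partial_sw+\frac{\beta^2}2\big(w''+2\nu[0,s]\Phi'w'+6\nu[0,s]\Phi''w\big)=0,$$
whose coefficients are bounded. By the maximum principle, $w\le0$ for $x>0$. (Argue for atomic $\nu$ and pass to the limit.) So the minimizer satisfies $\Phi_\nu(0,x)\le\Phi_\nu(0,0)+x^2/(2\beta)$. Insert this in Guerra's bound. The difference between $|E|$ and $N$ costs $o(N)$. ∎

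Both proofs below use the same expansion. For replicas $\sigma,\tau$,
$$\log\langle e^{-b\chi}\rangle_\theta=-b\langle\chi\rangle_\theta+\frac{b^2}2\langle3+2\chi(\sigma)-\chi(\sigma)\chi(\tau)\rangle_\theta+O(b^3).$$
By (2), (3) and $db^2=\beta^2/2$, the quantity $\frac d3\mathbb E^\triangle\log\langle e^{-b\chi}\rangle_\theta$, averaged over $\theta$, equals up to $\approx$
$$\mathbb E\Big\langle-bd\,q(\sigma)+\frac{\beta^2}4\big(1-q(\sigma\tau)\big)+\frac{\beta^2}2\big(q(\sigma)-\Delta(\widehat\sigma,\widehat\tau,\widehat{\sigma\tau})\big)\Big\rangle+O(\beta^3/c).\tag{$*$}$$
The last bracket is the non-convex term. It has no counterpart for random hypergraphs.

### 6.2 No coloring does better (Proof of Proposition 2.3)

Fix $h_0\in(0,1)$. We use a free kernel $\lambda$ and a nonnegative kernel $h-h_0$. Put $A(t)=2/(2-t)$, so that $A(0)=1$ and $A'=A^2/2$. The log-weight of a coloring is
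$$-b\sum_{T\in\mathcal A_t}\chi_T(\sigma)+\beta\sqrt{1-t}\,X(\sigma)+\beta\sum_e\Big[(\lambda_e+h_eg_e)\sigma_e-\frac{A(t)}2\lambda_e^2-\frac12h_e^2\Big].\tag{9}$$

At time $0$, Lemma 6.1 bounds the Gaussian expectation of each $F(\theta)$ by $N\mathcal P(\beta)+o(N)$. Each $F(\theta)$ is $O(\sqrt N)$-Lipschitz in the Gaussians, and there are $e^{O(n)}$ parameters. Hence
$$\Psi(0)\le N\mathcal P(\beta)+o(N).$$
At time $1$, keep only $\theta=0$ and one optimal coloring. This gives
$$\Psi(1)\ge b\,\mathbb EM(G)-\beta h_0^2N.$$

Let $\varepsilon$ denote terms that tend to $0$ as $n\to\infty$, $\eta\to0$ and $\delta\to0$, in this order. Lemma 3.2 applies, and we draw one conclusion from each kernel.

*The kernel $\lambda$.* Here $\varphi_e'=\beta(\sigma_e-A\lambda_e)$. Let $m$ be the kernel $A\lambda$ truncated to $[-1,1]$. The test kernel $u=-\operatorname{sign}(\lambda)1[|A\lambda|>1]$ shows that $\sum_e|A\lambda_e-m_e|\le\varepsilon N$. The test kernels $u(x,y)=\frac12(a_xb_y+a_yb_x)$ then show that, with probability $1-o(1)$,
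$$\|\sigma-m\|_\square\le\varepsilon.$$
The same holds for $\tau$. So in $(*)$ we may replace $q(\sigma)$ by $\int m\circ m$, and $\widehat\sigma,\widehat\tau$ by $m$. The last bracket of $(*)$ becomes
$$\int(1-\widehat{\sigma\tau})(m\circ m)\le\frac1N\sum_e(1-\sigma_e\tau_e)(m\circ m)_+(e)+\varepsilon.\tag{10}$$
Here we used that $m\circ m$ is an average of rank-one kernels bounded by $1$, and that $1-\sigma_e\tau_e\ge0$.

*The kernel $h$.* Here $\varphi_e'=\beta(g_e\sigma_e-h_e)$. Take $u=(m\circ m)_+h_0/h$, which lies in $[0,1]$, and take expectations. Gaussian integration by parts turns $g_e\sigma_e$ into $\beta h_e(1-\sigma_e\tau_e)$, up to $O(\zeta)$. Dividing by $h_0$,
$$\frac\beta N\,\mathbb E\Big\langle\sum_e(1-\sigma_e\tau_e)(m\circ m)_+(e)\Big\rangle\le\mathbb E\Big\langle\int(m\circ m)_+\Big\rangle+\varepsilon.\tag{11}$$
By Cauchy–Schwarz, $\int|m\circ m|\le\int m^2$. Therefore
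$$\int(m\circ m)_+\le\frac12\int m^2+\frac12\int m\circ m,\qquad\int m^2\le\frac{A^2}N\sum_e\lambda_e^2+o(1).\tag{12}$$

Now differentiate $\Psi/N$. The triangles contribute $(*)$. The process $X$ contributes $-\frac{\beta^2}4\mathbb E\langle1-R(\sigma\tau)^2\rangle+o(1)$. Since $q\ge R^2$, this outweighs the middle term of $(*)$. With (10)–(12) we get
$$\frac{\Psi'(t)}N\le\Big(\frac\beta4-bd\Big)\mathbb E\Big\langle\int m\circ m\Big\rangle+\frac\beta2\Big(\frac{A^2}2-A'\Big)\frac1N\mathbb E\Big\langle\sum_e\lambda_e^2\Big\rangle+O(\beta^3/c)+\varepsilon.$$
The first term is nonpositive, because $bd=\beta c/\sqrt2$ and $\int m\circ m\ge0$. The second vanishes. Integrate over $t$, then let $\delta\to0$ and $h_0\to0$. ∎

### 6.3 The value is attained (Proof of Proposition 2.4)

**Lemma 6.2.** $\ \liminf\frac1N\mathbb E\log\sum_\sigma e^{\beta Y(\sigma)}\ge\mathcal P(\beta)$.

Assume this for the moment. Consider the system with log-weight
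$$-b\sum_{T\in\mathcal A_t}\chi_T(\sigma)+\beta\sqrt{1-t}\,Y(\sigma)-\operatorname{Pen}(\sigma),$$
and let $\Psi(t)$ be the expectation of its log-partition function.

The law of $Y$ is invariant under flipping the color of any edge. So a sample from the measure proportional to $e^{\beta Y}$ is a uniformly random coloring once we average over $Y$. By Jensen's inequality the penalty therefore costs $o(N)$ at time $0$, and $\Psi(0)\ge N\mathcal P(\beta)-o(N)$.

The process $Y$ contributes $-\frac{\beta^2}4\mathbb E\langle1-q(\sigma\tau)\rangle+o(1)$ to $\Psi'/N$. This cancels the middle term of $(*)$. By (4), the other two terms vanish as $n\to\infty$ and then $\Lambda\to\infty$. Finally,
$$\Psi(1)\le N\log2+b\,\mathbb EM(G).$$
Proposition 2.4 follows. ∎

The proof of Lemma 6.2 adds the edges one at a time, in the manner of [ASS]. The difficulty is that each vertex carries its own overlap. Following [Mo], we synchronize all these overlaps with one auxiliary cascade that has many levels.

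Let $(v_\alpha)$ be the Ruelle cascade of depth $k$ with parameters $i/(k+1)$, $1\le i\le k$. Let $\varrho(\alpha,\alpha')$ be the depth of the last common ancestor of two leaves, divided by $k$. For two samples from the cascade, $\varrho$ is uniform on $k+1$ values. We use the following published facts.

**(F1)** [Pa1, PT2] Multiply each $v_\alpha$ by a positive integrable function of i.i.d. marks on the path to $\alpha$, the root excluded. After normalization, the law of the $\varrho$-array of samples is unchanged. The logarithm of the total mass has variance bounded in terms of $k$ alone.

**(F2)** [Pa1, Pa2] Add to a Hamiltonian $s_n$ times a Gaussian process, multiplied by a coefficient uniform in $[1,2]$. Let the process have constant variance. If $s_n\to\infty$ and the log-partition function fluctuates by $o(s_n^2)$ in $L^1$, then the covariance of the process satisfies the Ghirlanda–Guerra identities asymptotically, on average over the coefficient.

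**(F3)** [Pa2] Let $r$ and $\varrho$ be jointly exchangeable positive semidefinite arrays with unit diagonal. If they satisfy these identities for all monomials $r^i\varrho^j$, then $r_{12}\ge0$, and both $r_{12}$ and $\varrho_{12}$ are nondecreasing functions of their sum.

**(F4)** [Pa1] Let $\xi$ be a Gaussian process of bounded variance on the support of a random measure. Then $\mathbb E\log\langle2\cosh\beta\xi\rangle$ is uniformly approximated by expectations of continuous functions of finitely many entries of the covariance array of samples. Suppose this array has unit diagonal and off-diagonal entries $Q(\varrho)$, with $Q$ nondecreasing and $0\le Q\le1$. Then the value is $\Phi_\nu(0,0)$, where $\nu$ is the law of $Q(\varrho_{12})$.

*Proof of Lemma 6.2.* For $s\in[s_0,1]$ work in $G(n,sp)$, keeping the normalization by $np$ in $Y$ and $R_x$. For each vertex $x$ and each $(i,j)\ne(0,0)$, let $P_{xij}(\sigma,\alpha)$ be an independent Gaussian process with covariance $R_x(\sigma\tau)^i\varrho(\alpha,\alpha')^j$. Let $u_{xij}$ be independent and uniform in $[1,2]$. Define
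$$L(s)=\mathbb E\log\sum_{\sigma,\alpha}v_\alpha\exp\Big(\frac\beta{\sqrt s}Y(\sigma)+n^{1/10}\sum_x\sum_{i,j\le J_n}u_{xij}P_{xij}(\sigma,\alpha)\Big),$$
where $J_n\to\infty$ slowly enough. The perturbation changes $L$ by $O(n^{6/5+o(1)})=o(N)$. Adding an edge changes its covariance by $n^{1/5-1/2+o(1)}=o(1)$.

Put $r^x=R_x(\sigma\tau)/s$. Differentiating in $s$ adds an edge at a random pair $xz$ and rescales $Y$. This gives
$$\frac{L'(s)}N=\mathbb E\log\langle2\cosh\beta\xi\rangle-\frac{\beta^2}4\,\mathbb E\Big\langle1-\frac{(r^x)^2+(r^z)^2}2\Big\rangle+o(1),\tag{13}$$
where $\xi$ is an independent Gaussian process with covariance $(r^x+r^z)/2$.

Condition on $x,z$, the graph, $Y$, all coefficients, and the processes $P_{yi0}$ with $y\ne x,z$. The processes with $j\ge1$ are sums of marks along the cascade, with no mark at the root. By (F1) and Gaussian concentration for $P_{xi0}$ and $P_{zi0}$, the log-partition function fluctuates conditionally by only $n^{1/10+o(1)}$. So by (F2), outside a set of conditionings of probability $o(1)$, both $(r^x,\varrho)$ and $(r^z,\varrho)$ satisfy the identities asymptotically. By (F1), $\varrho$ has its cascade law.

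Pass to any subsequential limit of these conditional laws. By (F3), each of the $k+1$ values of $\varrho_{12}$ confines $r^x_{12}$ to an interval. These intervals are increasing and have disjoint interiors in $[0,1]$. Hence there is a nondecreasing $Q_x$ with
$$\mathbb E|r^x_{12}-Q_x(\varrho_{12})|\le\frac1{k+1},$$
and likewise for $z$. Let $Q=(Q_x+Q_z)/2$, and let $\nu$ be the law of $Q(\varrho_{12})$. By (F4) and $Q^2\le(Q_x^2+Q_z^2)/2$, the conditional version of (13) is at least
$$\Phi_\nu(0,0)-\frac{\beta^2}4\Big(1-\int r^2\,\mathrm d\nu\Big)-\varepsilon_k\ge\mathcal P(\beta)-\varepsilon_k,$$
where $\varepsilon_k\to0$ as $k\to\infty$. Since $L(s_0)\ge-o(N)$, it remains to integrate and let $k\to\infty$ and $s_0\to0$. ∎

## 7 Random Graphs

### 7.1 Counting cherries

A *cherry* is an ordered path $(x,y,z)$ in $G$. Suppose that edges and vertices carry labels from $[L]$. The *surroundings* $\mathcal S(x,y,z)$ of the cherry consist of the labels of $x$ and $z$, together with the multiset of the pairs (label of $xw$, label of $wz$) over the common neighbors $w\ne y$ of $x$ and $z$.

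**Lemma 7.1.** *Fix $L$ and $\varepsilon>0$. A.a.s. the following holds for every labeling, all $f,g:E\to[-1,1]$ determined by the labels, and every $[-1,1]$-valued function $\Phi$:*
$$\Big|\sum_{(x,y,z)}f(xy)\,g(yz)\,\Phi(\mathcal S(x,y,z))\Big|\le(\|f\|_\square+\varepsilon)\,n^3p^2.$$

We use the counting form of the KŁR conjecture, due to Conlon, Gowers, Samotij and Schacht [CGSS, Theorem 1.6(ii)]. Let $H$ be strictly 2-balanced and $p\gg n^{-1/m_2(H)}$. For all $\delta,\delta'>0$ there is $\varepsilon'>0$ such that a.a.s. the following holds in $G(n,p)$. Consider a subgraph formed by $\varepsilon'$-regular pairs in the pattern of $H$, on parts of a common linear size $n'$, with $m\ge\delta'p(n')^2$ edges in each pair. It contains $(1\pm\delta)(m/n'^2)^{e(H)}(n')^{v(H)}$ canonical copies of $H$.

*Proof of Lemma 7.1.* For $s\ge2$ the graph $K_{2,s}$ is strictly 2-balanced with $m_2=2-1/s<2$, so this theorem applies at our density. Unequal densities are handled by splitting each regular pair at random into regular pieces with equal numbers of edges.

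Apply the sparse regularity lemma to the edge label classes, with a partition that refines the vertex labels up to a small exceptional set. Let $W_1,\dots,W_L$ be the step kernels of relative densities. A.a.s. every edge lies in $O(\sqrt n)$ copies of $K_{2,s}$. So copies that use irregular or sparse pairs form a small fraction of $n^2$. Copies with two vertices in the same class are counted by subdividing that class.

It follows that, for each fixed $s_0$ and most pairs of classes, the numbers of labeled copies of $K_{2,s}$ with $s\le s_0$ and with their two hubs in these classes are as predicted by the $W_i$. The error is as small as we please. (The case $s=1$ follows directly from regularity.)

For a random pair $(x,z)$ from two such classes, these counts are the mixed factorial moments of the numbers of cherries from $x$ to $z$ with given label pairs $(i,j)$. By the method of moments, these numbers are close in total variation to independent Poisson variables with means $d\,(W_i\circ W_j)(x,z)$. The codegree of a random pair has bounded second moment. So the exceptional pairs of classes contribute little, and the approximation survives size-biasing.

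In a Poisson family, removing a distinguished point leaves a family with the original law. Hence our sum, divided by $n^3p^2$, is within $\varepsilon/3$ of
$$\frac1{n^3}\sum_{x,y,z}\bar f(x,y)\,\bar g(y,z)\,\bar\Phi(x,z).$$
Here $\bar f,\bar g$ are the cell averages of $f,g$, and $\bar\Phi$ is the Poisson expectation of $\Phi$. Fixing $z$ shows that this is at most $(1+o(1))\|\bar f\|_\square\le\|f\|_\square+\varepsilon/3$ in absolute value. ∎

We also need the following fact. For fixed $t<1$, a.a.s. for all $A,B,C\subseteq[n]$ the number of inactive ordered triangles in $A\times B\times C$ is
$$(1-t)p^3|A||B||C|+o(N).\tag{14}$$
Indeed, by Janson's inequality a deficit of $\varepsilon N$ has probability $e^{-\Omega(N)}$, and there are only $8^n$ triples of sets. The upper bound follows by taking complements, since the total count is concentrated.

### 7.2 Proof of Lemma 3.3

By (14),
$$\mathbb E^\triangle\langle\widehat f_1(x,y)\widehat f_2(y,z)\widehat f_3(z,x)\rangle=\mathbb E\langle\Delta(\widehat f_1,\widehat f_2,\widehat f_3)\rangle+o(1).$$
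We replace the three functions by their models one at a time. By symmetry it suffices to show that
$$\mathbb E^\triangle\langle f(xy)\,g(yz)\,h(zx)\rangle\approx0,\tag{15}$$
where $f=f_1-\widehat f_1$, and each of $g,h$ is a product of colorings or a model.

**Removing an edge.** Let $G'=G-xz$. Expectation over $G'$ and $(x,y,z)$ equals, up to $o(1)$, expectation over $G(n,p)$ of $(n^3p^2)^{-1}$ times a sum over its cherries. Write $\langle\cdot\rangle'$ for the bracket of $G'$, which does not depend on the choice of cherry.

A state of $G$ is a state $\omega$ of $G'$ together with a value $s$ on $xz$. Up to a factor depending only on $\theta$ and the Gaussians, and a factor $1+o(1)$, its weight is the weight of $\omega$ times a number $\kappa(\omega,s)$. This number is a product of fixed powers of the following factors. We write $s$ for the relevant color of $xz$, or for the product of its two colors in (v).

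1. For each other active triangle $xwz$, a fixed positive function of its colors. The triangle $xyz$ is inactive and contributes nothing.
2. From (9), a factor depending on $s$, $\theta(x,z)$ and $g_{xz}$. We normalize it to have sum $1$ over $s$.
3. From $X$ or $Y$, a factor $e^{s\xi(\sigma)}$. Here $\xi$ is a fresh Gaussian process with covariance $R$ or $(R_x+R_z)/2$.
4. From the penalty, the average of $\exp\big(\frac\Lambda2s(a_xb_z+a_zb_x)\big)$ over a random pair $(a,b)$ whose law depends only on $\sigma$ and $G'$.
5. From $Nq(\sigma\tau)$, the factor $\exp\big(s(R_x(\sigma\tau)+R_z(\sigma\tau))\big)$. This is the case referred to as (v) above.

For each $\theta$, the change in $F(\theta)$ has exponential moments bounded in terms of the codegree of $x,z$. As $\zeta\to0$, the laws of $\theta$ in $G$ and $G'$ differ by $o(1)$ in expected total variation. By Lemma 3.1(a), the models may be drawn in $G'$. So the bracket in (15) may be replaced by the $\theta$-average of
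$$\frac{\big\langle f(xy)\,g(yz)\sum_{s_1,s_2}h\,\kappa(\omega^1,s_1)\kappa(\omega^2,s_2)\big\rangle'_\theta}{\big(\big\langle\sum_s\kappa(\omega,s)\big\rangle'_\theta\big)^2}.$$

**Sampling.** Fix $\varepsilon>0$. At a cost of $\varepsilon$, discard cherries for which $x,z$ have large codegree, and truncate $\xi$. Now $\sum_s\kappa$ lies between two positive constants.

At a further cost of $\varepsilon$, replace the average in the denominator by an empirical average over boundedly many additional replicas. Do the same for the averages in the fourth factor, using boundedly many samples of $(a,b)$ for each replica. Round the numbers $R_x$, for all products of two sampled colorings, to a fine grid. Finally, integrate out the fresh Gaussians and the stamps of the triples containing $xz$.

Label each edge by its colors in all replicas and by its values in the models. Label each vertex by its classes in $\theta$ and in the models, by its entries in the sampled vectors $a,b$, and by its rounded numbers $R_x$. The number of labels is bounded, and the labeling does not depend on the cherry.

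The quantity we have reached is an average of expressions $f(xy)g(yz)\Phi(\mathcal S(x,y,z))$. Here $|\Phi|\le C(\varepsilon)$, and $C(\varepsilon)$ does not depend on $\eta$. Lemmas 7.1 and 3.1(b) bound the left side of (15) by $O(\varepsilon)+C(\varepsilon)\eta+o(1)$. Let $\eta\to0$ and then $\varepsilon\to0$. ∎

### 7.3 Proof of Lemma 4.2

The second statement follows from (14). For the first, remove $xz$ and discard large codegrees as before. The parameter and the models may again be drawn in $G'$.

Let $\gamma'$ be a pinning of $G'$, with its measure $\pi'$ on colorings, and let $s\in\{+,-,0\}$ be the pin on $xz$. For a set $D$ of colorings of $G$, define
$$Q_s(D)=\pi'\Big[\sum1_D\,e^{-\beta\ell}\Big].$$
The sum is over the colors of $xz$ allowed by $s$, and $\ell$ counts the monochromatic active triangles through $xz$. Write $Q_s$ when $D$ is the set of all colorings.

The weight of $(\gamma',s)$ is the weight of $\gamma'$ times $w(a_{xz},s)Q_s^m$. Also $k(B)\,Q_s^m=Q_s^m-Q_s(B^c)^m$. So the bracket is a ratio with denominator
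$$\Big\langle\sum_sw(a_{xz},s)\,Q_s^m\Big\rangle'_\theta.$$
After we normalize $w(a_{xz},\cdot)$ to have sum $1$, this lies between two positive constants.

Since $|u^m-v^m|\le|u-v|^m$, we may replace each $\pi'$-average by an empirical average over $M$ colorings. We may also replace the outer average in the denominator by an average over $M$ further pinnings, each with its own $M$ colorings. The cost is $\varepsilon$, where $M$ does not depend on $\eta$.

Apart from the factor $\widehat W(y,z)$, the numerator now depends on the edge $yz$ only through its $M$ sampled colors. Split according to these colors. We obtain $2^M$ expressions of the form
$$(W-\widehat W)(xy)\,g(yz)\,\Phi(\mathcal S(x,y,z)).$$
The function $W$ takes boundedly many values, so the number of labels is bounded. Lemma 7.1 bounds the total by $O(\varepsilon)+C(\varepsilon)\eta+o(1)$. ∎

## 8 Summary, Further Remarks, Glossary

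Theorem 1.2 has the form that the result of [DMS] takes for a random graph of average degree $2c^2$. To this order, the structure of the host graph gives a coloring no advantage. Theorem 1.1(a) shows that at the Ramsey threshold any advantage is small, if the calculations of [CNRZ] are accurate. This suggests an exact answer to the question of [FRRT].

**Question 8.1.** Does $\widehat c(n)^2/3$ converge to the 2-colorability threshold of random 3-uniform hypergraphs?

Our proof of Proposition 2.3 uses that only two replicas matter when $c$ is large. At a fixed $c$ one must control the joint coloring by any number of replicas. Goodman's identity is then unavailable, and we have not found a substitute. It would also be interesting to replace $o(n^{3/2})$ by $0$ in Theorem 1.1(b) for $c<3/\sqrt2$.

**Glossary.**

| Symbol | Meaning |
|---|---|
| $d$, $N$ | $c^2$ and $n^2p/2$ |
| $\mathcal A_t$, $\mathbb E^\triangle$ | active triangles; expectation with a random inactive triangle |
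| $\widehat f$, $\eta$ | dense model of $f$ and its accuracy |
| $\theta$, $\delta$, $\zeta$ | steering parameter, its step, and $n^{-1/4}$ |
| $R_x$, $R$, $q$ | average at a vertex, global average, mean square of the $R_x$ |
| $X$, $Y$ | Gaussian couplings on all pairs of edges, and on adjacent pairs |
| $\operatorname{Pen}$, $\Lambda$ | cut norm penalty and its strength |
| $\gamma$, $k(B)$, $W^\pm$ | pinning, smoothed forcing indicator, proxy for frozen edges |

Limits are taken in this order: $n\to\infty$, then $\eta\to0$, then $\delta\to0$ or $\Lambda\to\infty$, then the remaining constants.
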